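# Three-Body Collisions and the Density Shifts of the Transport Coefficients in a Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the leading density corrections to the relaxation rates of the shear stress and the heat current in a unitary Fermi gas, including three-body collisions to all orders. The weights of the two Drude peaks follow in closed form. The rates reduce to closed-form terms plus a series over the exact three-body states. In the one-moment approximation used for the Boltzmann limit, the density shifts of the shear viscosity and thermal conductivity are $\alpha_{2\eta}=-1.1(1)$ and $\alpha_{2\kappa}=-1.5(2)$, opposite in sign to the shifts fitted at low temperature.

---

A Fermi gas at a Feshbach resonance has no interaction length scale, so its shear viscosity $\eta$ and thermal conductivity $\kappa_T$ can be compared with theory without adjustable parameters. Wang et al. [1] measured both from the two-mode decay of a periodic density profile. Such data are fit by

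$$\eta=(\alpha_0\theta^{3/2}+\alpha_{2\eta})\,n,\qquad \kappa_T=\tfrac{15}{4}(\alpha_0\theta^{3/2}+\alpha_{2\kappa})\,n, \tag{1}$$

with $\theta=T/T_F$ and $\hbar=m=k_B=1$. The coefficient $\alpha_0=2.77$ is the one-moment solution of the Boltzmann equation [2]. The latest box measurements give $\alpha_{2\eta}=0.45(4)$ and $\alpha_{2\kappa}=0.22(3)$ [3], and expansion data give $\alpha_{2\eta}=0.25(8)$ [4].

However, the leading density corrections have not been calculated, as Refs. [1,3] point out. Virial expansions of the shear and thermal spectra stop at two-body order [5]. Kinetic theories with Pauli blocking and in-medium scattering [6,7] omit three-body collisions, which enter at the same order [7]. The Luttinger-Ward theory [8] does not contain the exact three-body amplitude. It has long been known that the first density correction is a three-body problem [9], but to our knowledge this problem has not been solved for $\eta$ or $\kappa_T$ at unitarity.

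In this Letter, we carry out the three-body calculation. We expand in the fugacity $z\simeq n\lambda^3/2$, where $\lambda=\sqrt{2\pi/T}$. The pressure is $P=(2T/\lambda^3)(z+b_2z^2)$, with $b_2=3/(4\sqrt2)$.

For small $z$, kinetic theory gives a Drude peak that is a positive superposition of Lorentzians,

$$\eta(\omega)=\int \frac{\gamma\,dw(\gamma)}{\gamma^2+\omega^2},\qquad W=\int dw,\qquad B=\int\gamma\,dw, \tag{2}$$

and similarly for $\kappa_T(\omega)$. Here $W$ is the weight of the peak and $1/\tau=B/W$ is its mean relaxation rate. $B$ is the coefficient of $1/\omega^2$ for $zT\ll\omega\ll T$. Both moments have ordinary virial expansions, although the static coefficients do not. The Schwarz inequality gives $\eta\ge W^2/B$, and $W^2/B$ is the one-moment value.

The weights require only the two-body problem. To relative order $z$ we find

$$W_\eta=P,\qquad W_\kappa=\tfrac52P\left(1+\tfrac34b_2z\right). \tag{3}$$

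The first result confirms the relation $\eta=\tau_\eta P$ used in Ref. [3]. The second corrects the Maxwell-Boltzmann relation $\kappa_T=\frac52\tau_\kappa P$ used there.

The first moments are

$$B_\eta=B_0(1+r_\eta z),\qquad B_\kappa=\tfrac53B_0(1+r_\kappa z),\qquad B_0=\frac{32\sqrt2}{15\pi}\frac{T^2z^2}{\lambda^3}. \tag{4}$$

We organize $r_\eta$ and $r_\kappa$ by the number of times that the third atom replaces a member of the interacting pair. One exchange describes Pauli blocking and in-medium scattering. These two effects are known to cancel approximately [6]; for the shear stress they cancel exactly at this order. Two exchanges contain the successive binary collisions and can be evaluated in closed form. We obtain

$$r_\eta=\sqrt6+R_\eta,\qquad r_\kappa=\tfrac23r_\eta-\frac{\sqrt6}{32}+\frac{19\sqrt6}{18}+R_\kappa. \tag{5}$$

The remainders $R$ contain three or more exchanges. They are explicit series over the exact three-body states [10], and one angular momentum channel dominates each of them (Table S2). Summing the series gives $R_\eta=-0.87(6)$ and $R_\kappa=-0.99(6)$, so that

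$$r_\eta=1.58(6),\qquad r_\kappa=2.57(7). \tag{6}$$

The errors are estimates of the truncation error, not rigorous bounds.

Equations (3)–(6) determine the mean relaxation rates without a moment approximation,

$$\frac1{\tau_\eta}=\frac{16\sqrt2}{15\pi}\,zT\,[1+1.05(6)\,z],\qquad \frac{\tau_\kappa}{\tau_\eta}=\frac32\,[1-0.60(6)\,z]. \tag{7}$$

The ratio falls below $3/2$, in the same direction as the measured value $\simeq1.2$ [3].

The one-moment static coefficients $W^2/B$ have the form of Eq. (1), with

$$\alpha_{2\eta}=\frac{15\pi}{16\sqrt2}\,(2b_2-r_\eta)=-1.1(1),\qquad \alpha_{2\kappa}=\frac{15\pi}{16\sqrt2}\left(\tfrac72b_2-r_\kappa\right)=-1.5(2). \tag{8}$$

At $\theta=3$, these terms lower $\eta$ by about 8% and $\kappa_T$ by about 10%.

The negative signs do not contradict the box data. The expansion parameter $n\lambda^3/2=0.75\,\theta^{-3/2}$ exceeds unity for $\theta<0.8$, which includes those measurements. At $\theta=0.5$, the same truncation would even give a negative pressure. Equation (8) instead indicates that the fitted shifts are effective parameters, which should change sign as the temperature is raised.

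We note one limitation. Like $\alpha_0$, Eq. (8) is a one-moment result. Higher moments change the leading viscosity by about 2% [11]. We have not calculated their effect on the shifts, and it may be larger. Equations (3)–(7) do not depend on this approximation.

In conclusion, we have determined the first density corrections to the weights and mean relaxation rates of the shear and thermal Drude peaks. Three-body collisions supply the entire correction to $B_\eta$ and nearly all of the correction to $B_\kappa$. Measurements at $\theta\gtrsim2$ can test these predictions without free parameters.

## Supplemental Material

Here we derive the Drude weights and an exact three-body formula for the first moments. We evaluate this formula in closed form through two exchanges, sum the remaining exchanges, and describe the checks.

### A. Spectral functions and Drude weights

For the shear stress $\Pi=\sum p_xp_y$ in a volume $\mathcal V$, the Kubo formula is

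$$\eta(\omega)=\frac{1-e^{-\omega/T}}{2\mathcal V\omega^3}\int dt\,e^{i\omega t}\langle\dot\Pi(t)\dot\Pi(0)\rangle .$$

For $\kappa_T$, we replace $\Pi$ by $J_x/\sqrt T$, where $\mathbf J$ is the heat current. Separating the center of mass motion of $j$ atoms gives

$$B_\eta=\frac{\pi}{T\lambda^3}\sum_{j}z^jj^{3/2}\int_0^\infty dE\,e^{-E/T}\lim_{E'\to E}F_j(E,E'), \tag{S1}$$

where $F_j$ is the connected part of ${\rm Tr}\,[\delta(E-H)\dot\Pi\,\delta(E'-H)\dot\Pi]$ for the relative motion.

For two atoms, with $E=k^2/2$, the known spectrum [5] is

$$F_2=\frac{1}{15\pi^2}\left(\frac{k'^5}{k}+\frac{k^5}{k'}\right). \tag{S2}$$

It also follows from Sec. B with no spectator atom. Inserting it in Eq. (S1) gives $B_0$.

At unitarity, the shear sum rule [8] reads

$$\frac2\pi\int_0^\infty d\omega\left[\eta(\omega)-\frac{\mathcal C}{15\pi\sqrt\omega}\right]=P,$$

with $\mathcal C$ the contact density. Hence $P-W_\eta$ is the area of the two-body spectrum after its $1/\omega^2$ wing and $1/\sqrt\omega$ tail are removed. This area is proportional to the Hadamard finite part of

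$$\int dE\,e^{-E/T}\int dE'\,\frac{F_2(E,E')}{(E'-E)^3}.$$

The finite part of $\int_0^\infty dE'E'^{a}/(E'-E)$ is $-\pi E^a\cot\pi a$, which vanishes for half-integer $a$. Differentiating twice with respect to $E$ shows that the area vanishes, so $W_\eta=P$.

Now let $\mathbf V$ be the velocity of a pair, and define $\mathsf T(\mathbf k)=\mathbf k\mathbf k-k^2\mathbb 1/3$. At unitarity, interactions change the relative density of states by $\frac12\delta(E)$. The conserved stress $2V_xV_y$ therefore contributes the weight $\sqrt2\,Tz^2/\lambda^3$. This is the whole interaction part $\Delta P$ of the pressure, so the relative stress $\mathsf T$ has no interaction-induced Drude weight.

The energy current of the pair is

$$\mathbf J_E=\mathsf T(\mathbf k)\mathbf V+\mathbf V\left(V^2+\tfrac53H_{\rm rel}\right), \tag{S3}$$

because the trace of the relative stress is $2H_{\rm rel}$. The first term adds no interaction-induced weight, as just shown. The second is conserved and adds

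$$\frac{2^{3/2}z^2}{2T\lambda^3}\langle V_x^2V^4\rangle=\frac{35}{8}\,T\Delta P .$$

The ideal Fermi gas has weight $\frac{35}4\int P\,d\mu$, so this same expression holds with interactions through order $z^2$. Projecting out the momentum, with enthalpy density $5P/2$, gives

$$TW_\kappa=\frac{35}{4}\int P\,d\mu-\frac{25}{4}\frac{P^2}{n}. \tag{S4}$$

Expanding in $z$ yields Eq. (3).

### B. Three-body trace

We use the Jacobi coordinates $\mathbf r=(\mathbf x_1-\mathbf x_2)/\sqrt2$ and $\boldsymbol\rho=(\mathbf x_1+\mathbf x_2-2\mathbf x_3)/\sqrt6$, with momenta $\mathbf k$ and $\mathbf p$. Scale invariance lets us set $2E=1$. We call $p<1$ *open*, and then write $k=\sqrt{1-p^2}$.

Each pair potential is $U=g|\chi\rangle\langle\chi|$, where $\langle\chi|$ sets $\mathbf r=0$. Define the contact amplitude $D=g\langle\chi|$ and the $d$-wave amplitude $N=\langle\chi|\,\mathsf T(\mathbf k)$. The relative stress of the pair is the only part of $\Pi$ that fails to commute with $U$. Hence

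$$\dot\Pi=i\sum_{\rm pairs}(D^\dagger N-N^\dagger D).$$

For the energy current, Eq. (S3) gives the same expression with $N\to N\mathbf V$, plus the term $\frac53i\sum_{a\ne b}[U_b,U_a\mathbf V_a]$. In three-body variables, $\mathbf V=\mathbf V_{\rm cm}+\mathbf p/\sqrt6$.

Antisymmetry reduces the two interacting pairs to one channel. Summing the ladders gives the Skorniakov–Ter-Martirosian propagator [12],

$$\mathcal D=(t^{-1}+K)^{-1},\qquad t_p=\frac1{\sqrt{p^2-1-i0}},\qquad K(\mathbf p,\mathbf p')=\frac{\varepsilon u}{x-i0}, \tag{S5}$$

$$x=\tfrac43(p^2+p'^2+\mathbf p\cdot\mathbf p')-1,\qquad u=\frac{4}{3\sqrt3\,\pi^2}.$$

The parameter $\varepsilon$ counts exchanges, as in expansions of the third virial coefficient [12]. Its physical value is 1.

During an exchange, the pair has relative momentum $\mathbf q=(\mathbf p+2\mathbf p')/\sqrt3$. The vertices for the shear stress and for the intrinsic heat current are

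$$\nu_\eta=\frac{\mathsf T(\mathbf q)}{\sqrt{10}},\qquad \nu_\kappa=\mathsf T(\mathbf q)\mathbf p+\tfrac5{12}\,x\,(\mathbf p-\mathbf p'). \tag{S6}$$

Products of vertices are fully contracted, and the factor $\sqrt{10}$ performs the rotational average.

The last term in $\nu_\kappa$ is the commutator of two potentials. It acts only where all three atoms coincide. It vanishes between the exact states, but it is needed order by order in $\varepsilon$.

Writing $\tilde\nu$ for $\nu$ with $\mathbf p\leftrightarrow\mathbf p'$, substitution gives

$$\nu-\tilde\nu=h(\mathbf p')-h(\mathbf p),\qquad h_\eta=\frac{\mathsf T(\mathbf p)}{\sqrt{10}},\qquad h_\kappa=\mathbf p\left(\tfrac56-\tfrac43p^2\right). \tag{S7}$$

Let $K_\nu=K\nu$, $K_{\tilde\nu}=K\tilde\nu$ and $K_{\nu\tilde\nu}=K\,\nu\cdot\tilde\nu$. The same ladder sum gives the matrix elements of the resolvent, up to real terms:

$$\langle DD^\dagger\rangle=-2\pi\mathcal D,\qquad\langle DN^\dagger\rangle=-\mathcal DK_{\tilde\nu},$$

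$$\langle NN^\dagger\rangle=-\frac1{2\pi}\left(ik\,\overline{\nu^2}-K_{\nu\tilde\nu}+K_\nu\mathcal DK_{\tilde\nu}\right).$$

Here $\overline{\nu^2}$ is the on-shell average over the direction of $\mathbf q$, and that term is present only for open $p$. Therefore $F=2\mathcal T/\pi^2$, with

$$\mathcal T={\rm tr}\left[{\rm Im}\,\mathcal D\;{\rm Im}\!\left(ik\,\overline{\nu^2}-K_{\nu\tilde\nu}+K_\nu\mathcal DK_{\tilde\nu}\right)-\left({\rm Im}\,\mathcal DK_{\tilde\nu}\right)^2\right]. \tag{S8}$$

The $\varepsilon^0$ term is disconnected and cancels against the partition function. Nishida [5] gave an analogous third-order formula for the bulk viscosity.

For two atoms, $\mathcal T_\eta=1/15$. There are two three-body sectors, $\uparrow\uparrow\downarrow$ and $\uparrow\downarrow\downarrow$, and $F\propto E^2$ for the stress. Equation (S1) then gives $r_\eta=2(3/2)^{3/2}\,15\,\mathcal T_\eta$.

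For the heat current, the center of mass term carries $\langle V_{\rm cm}^2\rangle=T$ for three atoms and $3T/2$ for two. The intrinsic term scales as $E^3$, and its thermal average supplies $\langle2E\rangle=6T$. Hence

$$r_\eta=\frac{45\sqrt6}{2}\,\mathcal T_\eta,\qquad r_\kappa=\frac23r_\eta+\frac{9\sqrt6}{2}\,\mathcal T_\kappa. \tag{S9}$$

### C. One and two exchanges

#### 1. One exchange

At first order, $\mathbf p'=\mathbf p$ and $x=4p^2-1$. Equation (S8) becomes

$$\mathcal T^{(1)}=\pi u\int\frac{d^3p}{k}\,\delta(x)\left(\overline{\nu^2}-\nu\cdot\tilde\nu\right). \tag{S10}$$

For the stress, both terms in parentheses equal $k^4/15$, so $\mathcal T_\eta^{(1)}=0$. For the heat current they are $\frac29k^4p^2$ and $\frac49k^4p^2$, which gives $\mathcal T_\kappa^{(1)}=-1/144$.

#### 2. Two exchanges

At second order the same propagator appears twice, so we take $E'\to E$ last.

- Products of two on-shell delta functions vanish for $E'\ne E$. They belong to the $\delta(\omega)$ terms generated by iterating the Boltzmann operator.
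- Products of two principal values tend to the finite part of $1/x^2$.
- The region between the thresholds at $E$ and $E'$ drops out, because the $d$-wave vertex vanishes at threshold.

We need one integral. For open $p=\sin\alpha$ and any polynomial $f$,

$${\rm Im}\int d^3p'\,\frac{t_{p'}f}{(x-i0)^2}=2\pi^2C[f], \tag{S11}$$

where $C[f]$ is the coefficient of $p'^{-3}$ in the large-$p'$ expansion of the angular average of $t_{p'}f/x^2$.

To derive this, note that the imaginary part comes from $p'<1$, with weight $(1-p'^2)^{-1/2}$. The angular average of $f/x^2$ is even in $p'$. Its singular points $\pm\sin(\alpha\pm\pi/3)$ lie in $[-1,1]$. The integral is therefore a contour integral around this segment, and expanding the contour to infinity gives Eq. (S11). At $p=1/2$, one singular point meets the branch point of $t_{p'}$. Both lie on the same side of the integration path, so no extra term arises.

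Since $C[1]=0$, the term with two exchanges in ${\rm Im}\,\mathcal D$ vanishes. The term with one exchange in each factor of the first product in Eq. (S8) is a product of delta functions. The two remaining terms have numerators $\nu\cdot\nu$ and $-\nu\cdot\tilde\nu$. Equation (S11) applies to the latter because $\tilde\nu$ vanishes on shell at $p'=1$. Hence

$$\mathcal T^{(2)}=2\pi^4u^2\left\langle C\big[\nu\cdot(h(\mathbf p')-h(\mathbf p))\big]\right\rangle. \tag{S12}$$

The average is taken with the measure $d^3p/(\pi^2k)$, for which $\langle p^2\rangle=3/4$ and $\langle p^4\rangle=5/8$.

Put $m=\mathbf p\cdot\mathbf p'$. The required expansions follow from

$$x^{-2}=\frac{9}{16\,p'^4}\left[1+\frac{m+p^2-3/4}{p'^2}\right]^{-2},$$

with angular averages $\overline{m^2}=p^2p'^2/3$ and $\overline{m^4}=p^4p'^4/5$.

For the stress, the numerator is $\frac1{10}\left[\frac89p'^4+\frac89p'^2m-m^2+\frac13p^2p'^2+O(p')\right]$. This gives

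$$C_\eta=\tfrac1{10}\left(1-\tfrac56p^2\right).$$

For the heat current,

$$\mathsf T(\mathbf q)\mathbf p=\tfrac29(p^2+m-2p'^2)\,\mathbf p+\tfrac23(p^2+2m)\,\mathbf p'.$$

The two terms of $\nu_\kappa$ then give, respectively,

$$C_\kappa=\left(\frac{13p^2}{72}-\frac{8p^4}{45}\right)+\left(\frac{85}{384}-\frac{125p^2}{288}+\frac{4p^4}{9}\right).$$

The averages are $\langle C_\eta\rangle=3/80$ and $\langle C_\kappa\rangle=19/96$. With $2\pi^4u^2=32/27$, we obtain $\mathcal T^{(2)}_\eta=2/45$ and $\mathcal T^{(2)}_\kappa=19/81$. Equation (S9) now yields the closed-form terms in Eq. (5).

### D. Three or more exchanges

Beyond second order, no propagator appears twice in the trace, and we can set $E'=E$.

#### 1. Three-body states

The exact states separate as $J_s(\mathcal R)\Phi/\mathcal R^2$, with $\mathcal R^2=r^2+\rho^2$ [10]. Writing $\rho=\mathcal R\sin\vartheta$, the angular function $\Phi$ is the antisymmetrized form of

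$$\frac{\varphi_L(\vartheta)\,Y_{LM}(\hat\rho)}{\sqrt{4\pi}\,\sin\vartheta\cos\vartheta},\qquad\varphi_0=\sin s\vartheta,\qquad\varphi_L=(L\cot\vartheta-\partial_\vartheta)\varphi_{L-1}.$$

We define

$$A=\varphi_L(\tfrac\pi2),\qquad A_1=-\varphi_L'(\tfrac\pi2),\qquad G=(-1)^L\tfrac4{\sqrt3}\,\varphi_L(\tfrac\pi6),$$

$$G_1=(-1)^L\tfrac83\left[\tfrac1{\sqrt3}\varphi_L(\tfrac\pi6)-\varphi_{L+1}(\tfrac\pi6)\right].$$

The contact condition is $A_1=\varepsilon G$. Its roots $s$ are listed in Table S1.

The $d$-wave amplitude comes from the exchanged component. Write that component as $f_L(y)\,\rho'^LY_{LM}(\hat\rho')$ at $\mathcal R=1$, where $\boldsymbol\rho'=(\sqrt3\,\mathbf r-\boldsymbol\rho)/2$ and $y=\rho'^2$. Then

$$f_L\propto{}_2F_1\!\left(\tfrac{L+2-s}2,\tfrac{L+2+s}2;L+\tfrac32;y\right).$$

Its quadratic term in $\mathbf r$, apart from trace terms, is

$$\tfrac32(-\tfrac12)^L\left[f_L\,(\mathbf r\cdot\nabla)^2+f_L'\,(\mathbf r\cdot\boldsymbol\rho)(\mathbf r\cdot\nabla)+\tfrac14f_L''\,(\mathbf r\cdot\boldsymbol\rho)^2\right]\rho^LY_{LM},$$

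evaluated at $y=1/4$. There $G=(-\frac12)^Lf_L$ and $G_1=(-\frac12)^Lf_L'$.

We eliminate $f_L''$ with the hypergeometric equation and apply the projectors $\mathcal P_\ell$ onto spectator angular momentum $\ell$. The amplitudes are

$$D=-\sqrt\pi\,A\,Y_{LM}\frac{J_s(\rho)}\rho,\qquad N=\frac{\varepsilon}{\sqrt\pi}\sum_\ell\beta_\ell\,\mathcal P_\ell[\mathsf T(\hat\rho)Y_{LM}]\frac{J_s(\rho)}{\rho^4}, \tag{S13}$$

where, with $\Lambda=[(L+2)^2-s^2]/2$,

$$\begin{aligned}\beta_{L+2}&=\Lambda G-\tfrac32(L+1)G_1,\\ \beta_L&=\Lambda G+\tfrac34G_1,\\ \beta_{L-2}&=\left[\Lambda+\tfrac32(4L^2-1)\right]G+\tfrac32LG_1.\end{aligned} \tag{S14}$$

Solving the angular equation with a source at contact gives the angular resolvents

$$\mathcal G_{DD}=-\frac{A}{A_1-\varepsilon G},\qquad\mathcal G_{DN}=-\frac{\varepsilon\beta}{A_1-\varepsilon G}.$$

As in Sec. B, $\mathcal G_{NN}$ is its noninteracting value plus $\mathcal G_{ND}\mathcal G_{DD}^{-1}\mathcal G_{DN}$. Apart from the noninteracting part, all three spectral sums therefore use the amplitudes (S13) with the common weights

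$$\mu_s={\rm Res}_s\,\frac{2s}{A\,(A_1-\varepsilon G)}. \tag{S15}$$

The poles are the contact roots and the integers $s=L+2,L+4,\dots$ at which $A=0$. The known spurious root $L=0$, $s=2$ contributes nothing.

#### 2. Termination of the noninteracting terms

The terms $k\overline{\nu^2}$ and ${\rm Im}\,K_{\nu\tilde\nu}$ in Eq. (S8) involve only open momenta, $p=\sin\alpha$ and $p'=\sin\alpha'$. The second also requires $x=0$, which implies $\alpha+\alpha'\le2\pi/3$. We now show that neither contributes beyond order $\varepsilon^2$.

For open $p$, the Fourier transform of $Y_{LM}J_s(\rho)/\rho$ is $p^Lf_L(p^2)$ times a polynomial in $s$ of definite parity. The product of two such transforms is thus an even entire function of $s$, of exponential type $\alpha+\alpha'$. Consequently, ${\rm Im}\,\mathcal D$ is proportional to the sum of *all* residues of this product times $s\,\mathcal G_{DD}$.

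The ratio $G/A_1$ decays as $e^{-\pi|{\rm Im}\,s|/3}/|s|$. The part of $\mathcal G_{DD}$ with $j\ge2$ or more exchanges therefore gives a vanishing integral over a large contour whenever $\alpha+\alpha'<j\pi/3$.

It follows that three or more exchanges do not contribute to ${\rm Im}\,\mathcal D$ between open momenta. Two exchanges do not contribute where $x=0$. This proves the claim, and the remainders are determined by the weights (S15) alone.

#### 3. Channel sums

Let $\sigma=s+s'$ and $\delta=s-s'$. The radial integrals are of the Weber–Schafheitlin type:

$$\int_0^\infty\!\frac{J_sJ_{s'}}{\rho^3}d\rho=\frac{16}\pi I_\eta,\qquad I_\eta=\frac{\sin(\pi\delta/2)}{\sigma\delta(\sigma^2-4)(4-\delta^2)},$$

$$\int_0^\infty\!\frac{J_sJ_{s'}}{\rho^4}d\rho=\frac{96}\pi I_\kappa,\qquad I_\kappa=\frac{\cos(\pi\delta/2)}{(\sigma^2-1)(\sigma^2-9)(\delta^2-1)(\delta^2-9)}.$$

Primed quantities below refer to the state $(L',s')$. For the stress, summing the squared matrix elements of $D^\dagger N-N^\dagger D$ over magnetic quantum numbers gives the contribution to $r_\eta$,

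$$S^\eta_{LL'}(\varepsilon)=192\sqrt6\,(2L+1)(2L'+1)\begin{pmatrix}L&2&L'\\0&0&0\end{pmatrix}^{2}\varepsilon^2\sum_{s,s'}\mu_s\mu'_{s'}\,I_\eta^2\,(A\beta'_L-A'\beta_{L'})^2. \tag{S16}$$

For the heat current, $\mathbf p=-i\nabla_\rho$ acts on $D$ and couples $L$ to $L'=L+1$. Bessel's equation gives

$$\int\!\rho^{-2}(J_s/\rho)'J_{s'}\,d\rho=\xi\int\!\rho^{-4}J_sJ_{s'}\,d\rho,\qquad\xi=\tfrac12+\tfrac16(s^2-s'^2).$$

The gradient formula then supplies the factors $\xi-L$ and $\xi+L+1$ for $\ell=L+1$ and $\ell=L-1$. The corresponding angular overlaps are $(L+2)/[3(2L+1)]$ and $L/(2L+1)$, in units of $\langle LM|\hat\rho|L'M'\rangle$.

In the conjugate term, $\xi\to1-\xi$. The overlaps are $(L+2)/(2L+3)$ for $\ell=L+2$ and $L/[3(2L+3)]$ for $\ell=L$. Including both orderings of the states,

$$S^\kappa_{L,L+1}(\varepsilon)=41472\sqrt6\,(L+1)\,\varepsilon^2\sum_{s,s'}\mu_s\mu'_{s'}\,I_\kappa^2\,M^2, \tag{S17}$$

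$$\begin{aligned}M={}&\frac{A}{2L+1}\left[L(\xi+L+1)\beta'_{L-1}+\tfrac13(L+2)(\xi-L)\beta'_{L+1}\right]\\&-\frac{A'}{2L+3}\left[(L+2)(\xi+L)\beta_{L+2}+\tfrac13L(\xi-L-3)\beta_L\right].\end{aligned}$$

The second-order terms are already counted in Sec. C, so

$$R=\sum_{\rm channels}\left[S(1)-S^{(2)}\right],\qquad S^{(2)}=\lim_{\varepsilon\to0}\frac{S(\varepsilon)}{\varepsilon^2}. \tag{S18}$$

In $S^{(2)}$, all poles lie at integers. The heat current term $(s,s')=(1,2)$ must be taken as a limit, because $\sigma-3$ and $M$ both vanish with $\varepsilon$. The first-order roots $s=1+4\varepsilon/(\sqrt3\pi)$ and $s'=2-4\varepsilon/(3\sqrt3\pi)$ give the value $50\sqrt6/81$.

### E. Evaluation and checks

We summed Eq. (S18) by hand, keeping all poles with $s,s'<9.5$.

**Table S1.** Contact roots $s$ at $\varepsilon=1$ [10], with the weights $\mu_sA^2$ in parentheses.

| $L$ | First | Second | Third | Fourth |
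|---|---|---|---|---|
| 0 | 2.1662 (2.64) | 5.1274 (1.10) | 7.1145 (1.38) | 8.8322 (1.29) |
| 1 | 1.7727 (1.68) | 4.3582 (1.32) | 5.7164 (1.43) | 8.0532 (1.18) |
| 2 | 3.1050 (2.08) | 4.7954 (1.41) | 7.2388 (1.32) | 8.8371 (1.42) |
| 3 | 3.9593 (2.30) | 6.1274 (1.60) | 7.8163 (1.39) | |

**Table S2.** Channel sums. Both orderings are included for $L\ne L'$.

| Current | $(L,L')$ | $S(1)$ | $S^{(2)}$ | Difference |
|---|---|---|---|---|
| Stress | (0,2) | 1.05 | 1.95 | −0.90 |
| | (1,1) | −0.165 | −0.185 | +0.02 |
| | (1,3) | 0.36 | 0.34 | +0.02 |
| | (2,2) | −0.13 | −0.12 | −0.01 |
| Heat | (0,1) | 0.86 | 1.77 | −0.91 |
| | (1,2) | 0.55 | 0.64 | −0.09 |
| | (2,3) | 0.16 | 0.15 | +0.01 |

As an example, the largest term in the first row has $s=2.1662$ and $s'=3.1050$. Here $\beta_2/A=0.786$, $\beta_0'/A'=9.277$ and $I_\eta^2=7.35\times10^{-6}$, so the term is

$$384\sqrt6\,(2.64)(2.08)(8.491)^2(7.35\times10^{-6})=2.74 .$$

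The next largest term, from the same $s$ and the integer pole $s'=4$, is $-1.89$.

Raising the cutoff to 12.5 changes the $(1,2)$ heat entry by 0.01. We assign each remainder an error of 0.06, which is three times the largest contribution of a channel containing $L=3$.

Three checks test the normalization and the vertices.

1. Without exchange, $W^2/B$ gives $\eta=15T^{3/2}/(32\sqrt\pi)$ and $\kappa_T=15\eta/4$, the Boltzmann values [2].

2. In the Uehling-Uhlenbeck equation, the occupation of a colliding atom, averaged with the shear collision weight, is $\langle f\rangle=(2/3)^{3/2}(3/4)^3z$. The two terms of Eq. (S10) equal $\pm2\langle f\rangle/z$ in $r_\eta$, as required. For the heat current, the same average leaves $-\langle f\rangle/(3z)=-\sqrt6/32$, in agreement with Eq. (5).

3. For the lowest contact states, which have $\varphi_L\propto\sin^{L+1}\vartheta$ at $\varepsilon=0$, the second-order terms can be found directly from the scattering phases $\pi s/2$. They equal the prefactor in Eq. (S9) times $|\langle h\rangle|^2(\pi/2)^2(\Delta-\Delta')^2$, where $\Delta=ds/d\varepsilon$. This gives 2.30 for the $(0,2)$ stress channel and 1.51, 0.59 and 0.19 for the three heat channels. Equations (S16) and (S17) give the same values.

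## References

[1] X. Wang, X. Li, I. Arakelyan, and J. E. Thomas, Phys. Rev. Lett. **128**, 090402 (2022).

[2] G. M. Bruun and H. Smith, Phys. Rev. A **75**, 043612 (2007); M. Braby, J. Chao, and T. Schäfer, Phys. Rev. A **82**, 033619 (2010).

[3] X. Li, J. Huang, and J. E. Thomas, arXiv:2402.14104.

[4] M. Bluhm, J. Hou, and T. Schäfer, Phys. Rev. Lett. **119**, 065302 (2017).

[5] Y. Nishida, Ann. Phys. **410**, 167949 (2019); J. Hofmann, Phys. Rev. A **101**, 013620 (2020); K. Fujii and Y. Nishida, arXiv:2103.10123.

[6] T. Enss, arXiv:1204.1980; B. Frank, W. Zwerger, and T. Enss, Phys. Rev. Research **2**, 023301 (2020).

[7] M. Bluhm and T. Schäfer, Phys. Rev. A **90**, 063615 (2014).

[8] T. Enss, R. Haussmann, and W. Zwerger, Ann. Phys. **326**, 770 (2011). For the sum rule, see also E. Taylor and M. Randeria, Phys. Rev. A **81**, 053610 (2010).

[9] S. T. Choh and G. E. Uhlenbeck, *The Kinetic Theory of Phenomena in Dense Gases* (University of Michigan, 1958). For the formal quantum theory, see Phys. Rev. **154**, 210 (1967).

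[10] V. Efimov, Sov. J. Nucl. Phys. **12**, 589 (1971); F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[11] C. Hall and T. Schäfer, arXiv:2507.04202, and references therein.

[12] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957); D. B. Kaplan and S. Sun, arXiv:1105.0028; X. Leyronas, Phys. Rev. A **84**, 053633 (2011).
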